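\documentclass{elsart}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}

\title{Complete Classification of the Rotationally Symmetric Solutions of
the Generalized Nonlinear Schr\"odinger Equation in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all stationary solutions of the planar generalized nonlinear
Schr\"odinger equation whose modulus shares a discrete rotational symmetry
with the medium. We assume only local boundedness, with no condition at
infinity. There are exactly four classes. One carries angular
pseudomomentum, in a second the rotation acts as complex conjugation, and the
other two consist of extended waves without zeros. The proof rests on a phase
retrieval theorem: up to a constant phase and conjugation, a nonconstant
modulus belongs to at most two solutions, and to only one if the solution is
a soliton or vanishes somewhere. We prove that solitons of the second class
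exist in every bounded potential with symmetry of even order when the
nonlinearity is defocusing and grows suitably. Rotating solitons with
symmetric modulus, by contrast, always carry angular pseudomomentum. The
classification fails in three dimensions.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{Intro}

Photonic lattices, photonic crystal fibers and condensates in optical
lattices support two-dimensional solitons whose intensity has the discrete
rotational symmetry of the medium. Ferrando and coworkers argued that such a
soliton is multiplied by $e^{2\pi im/n}$ under a rotation by
$2\pi/n$~\cite{FOE,FPRE}. The integer $m$, the \emph{angular pseudomomentum},
underlies the vorticity cut-off~\cite{FPRL} and the rules for the charges of
off-axis vortices~\cite{GM2}. The fullest formulation is that of
Garc\'{\i}a-March, Ferrando, Zacar\'es, Vijande and Carr~\cite{GM}. Their main
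theorem states that every solution with symmetric modulus belongs to an
irreducible representation of the symmetry group.

Two steps of that argument need attention. First, it infers from
$|\psi_1|=|\psi_2|$ that $\psi_2$ is proportional to $\psi_1$ or to
$\psi_1^*$. This is a phase retrieval problem. For the planar Helmholtz
equation the same implication was stated by Jaming and
P\'erez-Esteva~\cite{JP}, but two nonparallel plane waves show that it needs a
restriction even there. For time-dependent equations, Pineau, Ramos and
Taylor~\cite{PRT} recently proved retrieval up to a constant phase in one
dimension and showed that it fails in two. We know of no earlier proof for
stationary planar states in a general potential. Second, the conjugate
alternative is later discarded for rotations. Yet it is the natural symmetry
of the clusters of alternating vortices found in
Refs.~\cite{Cras,Driben,Chara}, mostly by numerical methods. Rigorous
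branches of multipole and multi-vortex states are known for harmonic
traps~\cite{CG,GP}.

Here we will prove the required phase retrieval theorem for every real,
locally bounded potential (Th.~\ref{thm:retrieval}). From it we will obtain
the full list of symmetric solutions (Th.~\ref{thm:main}). The list has four
classes, of which the theorem of Ref.~\cite{GM} accounts for the first. We
will show that all four occur, and that solitons without pseudomomentum need
no special choice of potential (Th.~\ref{thm:exist}). We will also classify
rotating solitons (Th.~\ref{thm:rot}). Two ideas are borrowed. Angular
harmonics were compared in Ref.~\cite{JP} for Bessel series. Holomorphic
differences of Hopf differentials were used by Lawson and Tribuzy~\cite{LT}
to show that a compact surface has at most two isometric immersions with a
given nonconstant mean curvature.

Section~\ref{Class} contains the classification and Sec.~\ref{Solu} the
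existence results. Section~\ref{Dynam} treats time-dependent solutions,
Sec.~\ref{Three} the third dimension, and Sec.~\ref{Conc} collects the
conclusions.

\section{Classification of Solutions with Symmetric Modulus}
\label{Class}

We study the stationary states $\phi=e^{i\mu t}\psi(\mathbf{x})$,
$\mu\in\mathbb{R}$, of
\begin{equation}
-i\partial_t\phi=\triangle\phi-V(\mathbf{x})\phi
+F(\mathbf{x},|\phi|^2)\phi,\qquad \mathbf{x}\in\mathbb{R}^2,
\label{eq:evol}
\end{equation}
where $V$ and $F$ are real, locally bounded Borel functions. Discontinuous
media are allowed, and $F$ need not be injective. The profile satisfies
\begin{equation}
\triangle\psi=W\psi,\qquad W=V+\mu-F(\mathbf{x},|\psi|^2).
\label{eq:lin}
\end{equation}
A \emph{solution} is a locally bounded weak solution $\psi\not\equiv0$ on the
whole plane. A \emph{soliton} is a solution in $H^1(\mathbb{R}^2)$. For a given
$\mu$, solutions with the same modulus solve the same linear equation, with
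$W$ real and locally bounded. We write $\psi_1\sim\psi_2$ if $\psi_2=c\psi_1$
or $\psi_2=c\psi_1^*$ with $|c|=1$. Equivalently, $\psi_2=O\psi_1$ for an
orthogonal map $O$ of $\mathbb{C}=\mathbb{R}^2$. We put
$z=x+iy=re^{i\theta}$, $\partial=\frac12(\partial_x-i\partial_y)$,
$\bar\partial=\frac12(\partial_x+i\partial_y)$ and
$\nabla^\perp=(-\partial_y,\partial_x)$.

We use three standard facts about the linear equation.
\begin{enumerate}
\item[(a)] Solutions lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$, and hence
in $C^1$.
\item[(b)] A solution cannot vanish on an open set, or to infinite order at a
point~\cite{Aron}.
\item[(c)] At each point $\mathbf{x}_0$ a solution has an expansion
$\psi(\mathbf{x}_0+\mathbf{y})=P(\mathbf{y})+o(|\mathbf{y}|^k)$, where $P\ne0$
is a homogeneous harmonic polynomial of degree $k\ge0$~\cite{HW,CF}. We call
$P$ the \emph{leading term} and $k$ the \emph{order}.
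\end{enumerate}
Facts (a) and (b) persist when locally bounded first-order terms are added.

We first show that a single zero fixes the phase everywhere.

\begin{lem}
\label{lem:zero}
Let $\psi_1,\psi_2$ be solutions of Eq.~(\ref{eq:lin}) with
$|\psi_1|=|\psi_2|$. If they vanish at some point, then $\psi_1\sim\psi_2$.
\end{lem}

Place the zero at the origin. The two leading terms have the same degree
$k\ge1$ and the same modulus. They can be written as $M_1(z^k)$ and
$M_2(z^k)$, with $M_j:\mathbb{C}\to\mathbb{C}$ real-linear. Since
$|M_1\zeta|=|M_2\zeta|$ for all $\zeta$, we have $M_2=OM_1$ with $O$
orthogonal. After replacing $\psi_2$ by $O^{-1}\psi_2$, both solutions have
the leading term $P=az^k+b(z^*)^k$.

Suppose that $|a|\ne|b|$. If $h=\psi_2-\psi_1\not\equiv0$, it has a leading
term $P_h=pz^K+q(z^*)^K$ with $K>k$. The lowest-order part of
$2\,{\rm Re}(\psi_1^*h)+|h|^2=0$ is ${\rm Re}(P^*P_h)=0$. Its angular
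frequencies $K-k$ and $K+k$ are positive and distinct, so
\[
a^*p+bq^*=0,\qquad b^*p+aq^*=0.
\]
The determinant is $|a|^2-|b|^2\neq0$, which gives $p=q=0$, a contradiction.
Hence $\psi_2=\psi_1$.

Suppose now that $|a|=|b|$. Multiplying both solutions by a common phase, we
make $P$ real. With $\psi_j=u_j+iv_j$, equality of the moduli reads
\begin{equation}
(u_1+u_2)(u_1-u_2)=(v_2+v_1)(v_2-v_1).
\label{eq:four}
\end{equation}
All four factors satisfy the linear equation. The first has order $k$. Each
of the others vanishes identically or has order greater than $k$.

Assume that none vanishes identically, and call the three orders $K,l,l'$.
The products of the leading terms agree, so $K+k=l+l'$. On the unit circle
the left product is a nonzero multiple of
$\cos(k\theta-\delta)\cos(K\theta-\delta')$, and it contains the frequency
$K-k$. The right product contains only the frequencies $l+l'=K+k$ and
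\[
|l-l'|=K+k-2\min(l,l')<K-k.
\]
This is impossible, so both sides of Eq.~(\ref{eq:four}) vanish identically.
By (c), each side then has a factor that vanishes identically. Thus $u_2=u_1$
and $v_2=\pm v_1$, and Lemma~\ref{lem:zero} is established.

A solution without zeros can be written globally as $\psi=\rho e^{iS}$, with
$\rho>0$ and $S$ real, both in $W^{2,p}_{\rm loc}$. Equation~(\ref{eq:lin})
becomes
\begin{equation}
\nabla\cdot(\rho^2\nabla S)=0,\qquad |\nabla S|^2=\triangle\rho/\rho-W.
\label{eq:mad}
\end{equation}
In particular, the modulus determines $|\nabla S|$. If $\psi$ is a soliton,
$\rho^2|\nabla S|\le|\psi||\nabla\psi|$ is integrable. Let $\chi\ge0$ be a
smooth cut-off equal to one near the origin. Testing the first equation with
$\chi(\mathbf{x}/\ell)\arctan S$ gives
\[
\int\chi(\mathbf{x}/\ell)\,\frac{\rho^2|\nabla S|^2}{1+S^2}
\le\frac{C}{\ell}\int\rho^2|\nabla S|.
\]
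Letting $\ell\to\infty$ we find $\nabla S=0$. Any solution with the same
modulus then has constant phase too. We have obtained:

\begin{lem}
\label{lem:sol}
A soliton without zeros has constant phase, and every solution with the same
modulus is proportional to it.
\end{lem}

Next, let $\psi_j=\rho e^{iS_j}$, $j=1,2$, be any two solutions without zeros,
and define $H_j=\rho^2(\partial S_j)^2$. By Eq.~(\ref{eq:mad}),
$|H_1|=|H_2|$. Moreover,
\[
\partial\psi_j\,\partial\psi_j^*=(\partial\rho)^2+H_j,\qquad
\bar\partial(\partial\psi_j\,\partial\psi_j^*)=\frac W4\,\partial(\rho^2).
\]
Subtracting, we see that $Q=H_1-H_2$ satisfies $\bar\partial Q=0$, so it is
entire.

If $Q\equiv0$, then $\nabla S_2=\pm\nabla S_1$ at each point. Either both
phases are constant, or there is a disc on which $\nabla S_1\ne0$, and there
the sign is constant by continuity. In both cases $\psi_2=O\psi_1$ on a disc,
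and by (b) everywhere. This yields:

\begin{lem}
\label{lem:hopf}
If $\psi_1\not\sim\psi_2$ have the same modulus, then $|H_1|=|H_2|$ and
$Q=H_1-H_2$ is an entire function that is not identically zero.
\end{lem}

Suppose now that three pairwise inequivalent solutions share the modulus
$\rho$. Outside a closed discrete set $Z$, the values $H_1,H_2,H_3$ are three
distinct points of a circle centred at zero. They are not collinear, so the
holomorphic function
\[
\tau=\frac{H_3-H_1}{H_2-H_1}
\]
takes no real value on the connected set $\mathbb{C}\setminus Z$. It therefore
maps this set into one half-plane. A M\"obius transform of $\tau$ is bounded
and extends across $Z$, so $\tau$ is constant by Liouville's theorem.

The function $\zeta=H_1/(H_2-H_1)$ satisfies $|\zeta|=|\zeta+1|=|\zeta+\tau|$.
It is thus the circumcentre of a fixed triangle, and is constant. Hence $H_1$
is holomorphic and nonzero outside $Z$, and so is its continuous square root
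$\rho\,\partial S_1$. Put $\Theta=\bar\partial\rho\,\partial S_1$. By
Eq.~(\ref{eq:mad}),
$\rho\triangle S_1=-2\nabla\rho\cdot\nabla S_1=-8\,{\rm Re}\,\Theta$, and so
\[
0=\bar\partial(\rho\,\partial S_1)=\Theta-2\,{\rm Re}\,\Theta=-\Theta^*.
\]
Since $\partial S_1\ne0$ outside $Z$, the modulus $\rho$ is constant. Together
with Lemmas~\ref{lem:zero} and~\ref{lem:sol}, this gives:

\begin{thm}
\label{thm:retrieval}
(Phase retrieval). Let $W$ be real and locally bounded on $\mathbb{R}^2$. Up
to a constant phase and conjugation, at most two solutions of
$\triangle\psi=W\psi$ have a given nonconstant modulus. A soliton, or a
solution that vanishes at some point, is determined by its modulus up to a
constant phase and conjugation.
\end{thm}

The exceptional pairs can be described. In the setting of
Lemma~\ref{lem:hopf}, put $\alpha=(S_1+S_2)/2$ and $\beta=(S_1-S_2)/2$. Then
\[
\nabla\alpha\cdot\nabla\beta=0,\qquad Q=4\rho^2\,\partial\alpha\,\partial\beta.
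\]
On the connected set $\{Q\ne0\}$ the two gradients are nonzero and orthogonal,
so the Jacobian $D=\alpha_x\beta_y-\alpha_y\beta_x$ has a fixed sign there.
Conjugating $\psi_2$ exchanges $\alpha$ and $\beta$ and preserves $Q$, so we
may take $D>0$. Then $\nabla\beta=\kappa\nabla^\perp\alpha$ with $\kappa>0$
continuous, that is, $\partial\beta=-i\kappa\,\partial\alpha$.

It follows that $2\rho\sqrt\kappa\,\partial\alpha$ is a continuous square root
of $iQ$. It is holomorphic and extends across the zeros of $Q$. Let
$w=\xi+i\eta$ be its primitive with $w(0)=0$. Then
\[
\nabla\xi=\rho\,\kappa^{1/2}\,\nabla\alpha,\qquad
\nabla\eta=\rho\,\kappa^{-1/2}\,\nabla\beta.
\]
Near a point where $w'\ne0$ we therefore have $\alpha=\alpha(\xi)$ and
$\beta=\beta(\eta)$, with $\alpha',\beta'>0$ and $\alpha'\beta'=\rho^{-2}$.
Setting $X=e^{i\alpha}/\sqrt{\alpha'}$ and $Y=e^{i\beta}/\sqrt{\beta'}$, we
arrive at:

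\begin{prop}
\label{prop:prod}
Let $\psi_1\not\sim\psi_2$ have the same modulus. Then $D$ is nonzero and of
one sign on $\{Q\neq0\}$. There is an entire function $w=\xi+i\eta$, with
$w(0)=0$ and $(w')^2=iQ$, such that $\psi_1=X(\xi)Y(\eta)$ near every point
where $w'\ne0$.
\end{prop}

We now bring in the symmetry. A solution is \emph{symmetric} under a group
$\mathcal{G}\subseteq\mathcal{O}(2)$ if $V$, $F(\cdot,s)$ and $|\psi|$ are
invariant under $\mathcal{G}$. In that case $\psi\circ T$ is a solution with
the same modulus for each $T\in\mathcal{G}$. Let $n\ge2$, let
$\epsilon=e^{2\pi i/n}$, and let $R:z\mapsto\epsilon z$ generate
$\mathcal{C}_n$. Our main result is the following.

\begin{thm}
\label{thm:main}
(Classification). Every solution symmetric under $\mathcal{C}_n$ belongs to
exactly one of the following classes, where $c$ denotes a nonzero constant.
\begin{enumerate}
\item[I.] $\psi\circ R=\epsilon^m\psi$ for a unique integer $m$ with
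$-n/2<m\le n/2$.
\item[II.] $n$ is even and $\psi=c(u+iv)$, where $u,v\not\equiv0$ are real,
$u\circ R=u$ and $v\circ R=-v$.
\item[III.] $n$ is divisible by four, $|\psi|$ is positive and nonconstant,
and $\psi\circ R\not\sim\psi$. There is a nonconstant entire function
$w=\xi+i\eta$ with $w(\epsilon z)=\pm iw(z)$ such that $\psi=X(\xi)Y(\eta)$
near every point where $w'\ne0$.
\item[IV.] $\psi=c\,e^{i\,{\rm Re}\,w}$, where $w$ is nonconstant and entire,
and $w(\epsilon z)=\epsilon^kw(z)$ for an integer $k$ with
$\epsilon^k\ne\pm1$.
\end{enumerate}
Every symmetric soliton, and every symmetric solution with a zero, belongs to
class I or II.
\end{thm}

Assume first that $\psi\circ R\sim\psi$. By Th.~\ref{thm:retrieval} this is so
for solitons and for solutions with a zero. If $\psi\circ R=c\psi$, then
$c^n=1$ and we are in class I. Otherwise $\psi\circ R=e^{2i\delta}\psi^*$. The
function $e^{-i\delta}\psi=u+iv$ then satisfies $u\circ R=u$ and
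$v\circ R=-v$. Neither part vanishes identically, because $\psi$ is not in
class I, and $R^n=1$ forces $n$ to be even. This is class II.

Assume next that $\psi\circ R\not\sim\psi$. Then $\psi$ has no zeros, and after
removing a constant phase $\psi=\rho e^{iS}$ with $S(0)=0$ and $S\not\equiv0$.
If $\rho$ is constant, Eq.~(\ref{eq:mad}) shows that $S={\rm Re}\,w$ with $w$
entire, $w(0)=0$ and $|w'|^2=-W$. Since $W$ is invariant, $w'(\epsilon z)$ and
$w'(z)$ have equal modulus and are therefore proportional. Hence
$w(\epsilon z)=\epsilon^kw(z)$, where $k$ is the order of the zero of $w$ at
the origin. The condition $\psi\circ R\not\sim\psi$ is equivalent to
$\epsilon^k\ne\pm1$, which gives class IV.

If $\rho$ is not constant, we note that $\psi\circ R^2\not\sim\psi\circ R$.
Theorem~\ref{thm:retrieval} then forces $\psi\circ R^2\sim\psi$, so
$S\circ R^2=\pm S$. We apply Prop.~\ref{prop:prod} with $S_1=S$ and
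$S_2=S\circ R$. The plus sign would give $\alpha\circ R=\alpha$ and
$\beta\circ R=-\beta$, hence $D\circ R=-D$, which is excluded. Therefore
$S\circ R^2=-S$. So $R^2$ has even order, and four divides $n$. The chain rule
gives $H_2=\epsilon^2H_1\circ R$ and $H_1=\epsilon^2H_2\circ R$. Thus
$\epsilon^2Q(\epsilon z)=-Q(z)$, which integrates to
$w(\epsilon z)=\pm iw(z)$. This is class III.

Finally, the classes are disjoint. In class II, $u$ and $v$ are linearly
independent, so $\psi$ is not an eigenfunction of $R$. The relation
$\psi\circ R\sim\psi$ holds in I and II and fails in III and IV, and the
modulus separates III from IV. The proof of Th.~\ref{thm:main} is complete.

\begin{rem}
If $\psi$ and $W$ are bounded, so is $\nabla\psi$. Then $w'$ is bounded in
classes III and IV, and $w$ is linear. In this case class III requires $n=4$,
and class IV consists of plane waves.
\end{rem}

\begin{rem}
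Let $\psi$ be symmetric under all rotations, with nonconstant modulus. As
above, $\psi\circ T^2\sim\psi$ for each rotation $T$, so $\psi\circ T^4$ is
proportional to $\psi$. Every rotation is a fourth power, so $\psi$ transforms
by a continuous character of the circle. Hence $\psi=f(r)e^{il\theta}$,
whatever its behaviour at infinity.
\end{rem}

Reflections are now easy to include. Let $\psi$ be symmetric under the group
$\mathcal{C}_{nv}$ generated by $R$ and a reflection $\Pi$, and let it be a
soliton or have a zero. Then $\psi\circ T=O_T\psi$ for all $T$ in the group.
If $\psi$ has a constant phase up to sign, then $\psi\circ T=\pm\psi$.
Otherwise its values span $\mathbb{R}^2$, so $O_T$ is unique and
$T\mapsto O_T$ is a homomorphism. In particular, $O_\Pi^2=1$ and
$O_\Pi O_RO_\Pi=O_R^{-1}$.

If $O_R^2\ne1$, then $O_R$ is multiplication by a nonreal $\epsilon^m$. The
map $O_\Pi$ does not commute with it, and must be $\zeta\mapsto c\zeta^*$. If
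$O_R^2=1$, the two maps are commuting orthogonal involutions and have a common
pair of orthogonal axes. We conclude:

\begin{thm}
\label{thm:refl}
Let $\psi$ be symmetric under $\mathcal{C}_{nv}$, and let it be a soliton or
have a zero. Then exactly one of the following holds:
(i) $\psi$ belongs to a one-dimensional representation;
(ii) $\psi\circ R=\epsilon^m\psi$ with $\epsilon^m\ne\pm1$, and
$\psi\circ\Pi=c\psi^*$;
(iii) $\psi=c(u+iv)$, where $u,v\not\equiv0$ are real and belong to two
different one-dimensional representations.
\end{thm}

In Wigner's terminology~\cite{Wigner}, solitons are classified by
one-dimensional corepresentations. Case (iii) comprises one pair of
representations for odd $n$ and six pairs for even $n$. Four of the six are in
class II. None of these solutions lies in an irreducible representation of
$\mathcal{C}_{nv}$.

\section{Existence of Solutions in Each Class}
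\label{Solu}

\subsection{Explicit solutions}

Fix any nonlinearity $F(|\psi|^2)$ and any $\mu$. If $\triangle\psi=W\psi$,
with $W$ real and with $W$ and $|\psi|$ invariant, then $\psi$ is a symmetric
solution for the potential $V=W-\mu+F(|\psi|^2)$. It is therefore enough to
exhibit linear examples.

For $\mathcal{C}_{4v}$, the vortex quadrupole (cf.~Ref.~\cite{Cras})
\[
\psi=(r^2-1+ixy)\,e^{-r^2/2},\qquad W=r^2-6,
\]
is a soliton of class II. It already contradicts the classification in
Ref.~\cite{GM}.

For general $n$, take $N=2n$ and $W=-4N(N+1)/(1+r^2)^2$. Stereographic
projection of the spherical harmonics of degree $N$ gives the solutions
\[
c_l+is_l=P_N^l\!\left(\frac{1-r^2}{1+r^2}\right)e^{il\theta},
\qquad 2\le l\le N,
\]
with $c_l,s_l$ real. They decay as $r^{-l}$ and lie in $H^1$. The choice
$l=n+m$ realizes each pseudomomentum $m$. The functions $c_n$ and $s_n$,
together with $c_{3n/2}$ and $s_{3n/2}$ for even $n$, realize all
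one-dimensional representations of $\mathcal{C}_{nv}$. Taking two of them as
$u$ and $v$ realizes every pair in Th.~\ref{thm:refl}(iii).

For class III, let four divide $n$ and put $\xi+i\eta=w=z^{n/4}$. Let $\alpha$
be smooth and odd, with $\alpha'$ positive and nonconstant, and let
$X=e^{i\alpha}/\sqrt{\alpha'}$. Then $X''/X$ is real and even, and
$\psi=X(\xi)X(\eta)$ is a symmetric solution with
\[
W=|w'|^2\left[\frac{X''(\xi)}{X(\xi)}+\frac{X''(\eta)}{X(\eta)}\right].
\]
Here $\psi\circ R=X(\xi)X(\eta)^*\not\sim\psi$, so the bound of two in
Th.~\ref{thm:retrieval} is attained. For class IV, take
$\psi=e^{i\,{\rm Re}\,z^k}$ and $W=-k^2r^{2k-2}$, with $k\ge1$ and
$\epsilon^k\neq\pm1$.

\subsection{Solitons of class II in an arbitrary potential}

The potentials above were built from the solutions. We now prescribe the
medium, and use a defocusing nonlinearity that grows at infinity, as in
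Refs.~\cite{Bor,Driben}. With $\lambda=-\mu$, the equation is
\begin{equation}
-\triangle\psi+(V-\lambda)\psi+g(\mathbf{x})|\psi|^2\psi=0.
\label{eq:def}
\end{equation}

\begin{thm}
\label{thm:exist}
Let $n$ be even, and let $V\in L^\infty$ and $g>0$ be invariant under
$\mathcal{C}_n$. Assume that $1/g\in L^1$ and that $\log g\in C^2$ has bounded
first and second derivatives. Then Eq.~(\ref{eq:def}) has a soliton of class
II for every sufficiently large $\lambda$.
\end{thm}

One may take $g=(1+r^2)^2$, with $V$ zero or any bounded square or hexagonal
lattice. We will find a saddle point with at most one unstable direction, and
show that real solutions with zeros have at least two.

We say that $\psi$ has \emph{finite energy} if
$\|\nabla\psi\|_2+\|g^{1/4}\psi\|_4<\infty$. For any measurable set $\Omega$,
\begin{equation}
\int_\Omega|\psi|^2\le\Big(\int_\Omega g^{-1}\Big)^{1/2}
\Big(\int g|\psi|^4\Big)^{1/2}.
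\label{eq:emb}
\end{equation}
These functions thus form a reflexive Banach space that is contained in $H^1$
and compactly embedded in $L^2$. Compactly supported functions are dense in
it. For a real $u$ of finite energy that satisfies Eq.~(\ref{eq:def}),
possibly $u\equiv0$, we define
\[
q_u(\varphi)=\int|\nabla\varphi|^2+(V-\lambda+gu^2)|\varphi|^2.
\]

\begin{lem}
\label{lem:index}
There is $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$,
let $u$ be as above with $u^2\circ R=u^2$, and let $u$ vanish somewhere. Then,
for each choice of sign, $q_u$ is negative definite on a two-dimensional space
of real test functions with $\varphi\circ R=\pm\varphi$.
\end{lem}

We begin with a pointwise bound. The function $h=g^{-1/2}$ has finite energy
and satisfies $|\triangle h|\le C_1h$. If $\lambda>0$ and
$C=C_1+\|V\|_\infty$, then $\hat u=\sqrt{\lambda+C}\,h$ is a supersolution of
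Eq.~(\ref{eq:def}). Testing the difference with $(u-\hat u)_+$ gives
\[
\int|\nabla(u-\hat u)_+|^2
+\big[V-\lambda+g(u^2+u\hat u+\hat u^2)\big](u-\hat u)_+^2\le0.
\]
The bracket is positive where $u>\hat u$, so $u\le\hat u$. The same holds for
$-u$, and therefore $gu^2\le\lambda+C$.

Suppose the Lemma fails, for one sign, along a sequence $\lambda_k\to\infty$
with solutions $u_k$ and zeros $\mathbf{x}_k$. Along a subsequence,
$\sqrt{\lambda_k}|\mathbf{x}_k|$ is bounded or tends to infinity. Put
$\mathbf{p}_k=0$ in the first case and $\mathbf{p}_k=\mathbf{x}_k$ in the
second, and let
\[
U_k(\mathbf{y})=\sqrt{g(\mathbf{p}_k)/\lambda_k}\;
u_k(\mathbf{p}_k+\mathbf{y}/\sqrt{\lambda_k}).
\]
Since $\log g$ is Lipschitz,
$g(\mathbf{p}_k+\mathbf{y}/\sqrt{\lambda_k})/g(\mathbf{p}_k)\to1$ locally
uniformly. By the pointwise bound and elliptic estimates, a subsequence of
$U_k$ converges in $C^1_{\rm loc}$ to a function $U$ on $\mathbb{R}^2$. It
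satisfies $\triangle U=U^3-U$ and $|U|\le1$, and it has a zero.

For such $U$, Modica~\cite{Mod1,Mod2} proved that
$|\nabla U|^2\le\frac12(1-U^2)^2$ and that
\[
\frac1\ell\int_{|\mathbf{y}|<\ell}
\Big[\frac12|\nabla U|^2+\frac14(1-U^2)^2\Big]
\]
is nondecreasing in $\ell$. Since $U$ has a zero,
$\int_{|\mathbf{y}|<\ell}(1-U^2)$ grows at least linearly. The integrals of
$1-U^2$ over the annuli $2^j\le|\mathbf{y}|\le2^{j+1}$ are therefore
unbounded.

Let $\chi$ be smooth, supported in $(1/2,4)$ and equal to one on $[1,2]$. Put
$\varphi_j=\chi(2^{-j}|\mathbf{y}|)e^{il\theta}$, with $l=0$ for the plus sign
and $l=n/2$ for the minus sign. The Dirichlet integral of $\varphi_j$ does not
depend on $j$. Hence
\begin{equation}
\int|\nabla\varphi_j|^2-(1-U^2)|\varphi_j|^2<0
\label{eq:neg}
\end{equation}
for infinitely many $j$, and the same holds for the real or the imaginary part
of $\varphi_j$. Choose two such real functions with disjoint supports, and
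evaluate them at $\mathbf{y}=\sqrt{\lambda_k}(\mathbf{x}-\mathbf{p}_k)$. The
values of $q_{u_k}$ on them converge to the corresponding integrals
(\ref{eq:neg}), so they are negative for large $k$.

In the first case the two functions already have the required symmetry. In
the second, their supports lie in a disc whose $n$ rotated copies are disjoint
for large $k$. We replace each $\varphi$ by
$\sum_{p=0}^{n-1}(\pm1)^p\varphi\circ R^p$, which multiplies $q_{u_k}$ by $n$.
In both cases the supports are disjoint, so $q_{u_k}$ is negative definite on
the span. This contradiction proves Lemma~\ref{lem:index}.

To prove Th.~\ref{thm:exist}, let $\mathcal{X}$ be the real Banach space of
finite-energy functions with $\psi\circ R=\psi^*$, and let
\[
E(\psi)=\int\frac12|\nabla\psi|^2+\frac12(V-\lambda)|\psi|^2+\frac g4|\psi|^4.
\]
The map $\psi\mapsto\psi^*\circ R$ has finite order and preserves $E$.
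Averaging test functions over its powers shows that critical points of $E$ on
$\mathcal{X}$ satisfy Eq.~(\ref{eq:def}). They are locally bounded by elliptic
regularity. The functional is $C^2$, and it is coercive by
Eq.~(\ref{eq:emb}). It satisfies the Palais--Smale condition because of the
compact embedding in $L^2$ and the inequality
\[
{\rm Re}\big[(|a|^2a-|b|^2b)(a-b)^*\big]\ge\frac14|a-b|^4.
\]
Consequently, minimizing sequences have convergent subsequences.

For large $\lambda$ we have $\min E<0$. If $\psi$ is a minimizer, so is
$|\psi|$. The latter is positive by (c), because a real leading term of
positive degree changes sign. Equality of the energies makes the phase of
$\psi$ constant, and the symmetry gives $\psi=\pm|\psi|$. The minimizers thus
form two disjoint compact sets $K$ and $-K$, at a distance $2d>0$. Every path
from $\psi_0\in K$ to $-\psi_0$ contains a point at distance at least $d$ from
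both sets. By compactness of minimizing sequences, the mountain-pass level
$E_1$ between $\psi_0$ and $-\psi_0$ exceeds $\min E$.

Hofer's theorem~\cite{Hofer} applies to a $C^1$ functional on a Banach space
that satisfies the Palais--Smale condition and whose mountain-pass level
exceeds its values at the endpoints. It provides a critical point $\psi$ at
level $E_1$ with the following alternative. Either $\psi$ is a local minimum,
or $\mathcal{N}\cap\{E<E_1\}$ is nonempty and not path-connected for every
open neighbourhood $\mathcal{N}$ of $\psi$.

It follows that $E''(\psi)$ is not negative definite on any plane
$\mathcal{Y}$. Suppose it were, so that $\psi$ is not a local minimum, and let
$\mathcal{Z}$ be a closed complement of $\mathcal{Y}$. For small $\delta$, and
then small $\delta'$, the function $E(\psi+f+f')$ with $f\in\mathcal{Y}$,
$f'\in\mathcal{Z}$ and $\|f'\|<\delta'$ is strictly concave in $f$ for
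$\|f\|\le\delta$. It is also less than $E_1$ on the path-connected shell
$\delta/2\le\|f\|<\delta$, $\|f'\|<\delta'$. From each point of
$\mathcal{N}=\{\|f\|<\delta,\ \|f'\|<\delta'\}$, concavity gives a ray
parallel to $\mathcal{Y}$ along which $E$ does not increase, and this ray
meets the shell. So $\mathcal{N}\cap\{E<E_1\}$ is path-connected, a
contradiction.

It remains to exclude $\psi=u$ and $\psi=iu$ with $u$ real. In the first case
$E''(\psi)$ equals $q_u(\varphi)$ in the directions $i\varphi$ with
$\varphi\circ R=-\varphi$. In the second it equals $q_u(\varphi)$ in the
directions $\varphi$ with $\varphi\circ R=\varphi$. By Lemma~\ref{lem:index},
$u$ has no zeros. Then $q_u(\varphi)=\int u^2|\nabla(\varphi/u)|^2\ge0$ for
compactly supported $\varphi$, and $q_u\ge0$ on $\mathcal{X}$ by density. Also
$q_u(u)=0$. Hence, for all $\varphi\in\mathcal{X}$,
\[
E(\varphi)=\frac12q_u(\varphi)
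+\frac14\int g\big[(|\varphi|^2-u^2)^2-u^4\big]
\ge-\frac14\int gu^4=E(\psi).
\]
This contradicts $E_1>\min E$. Neither the real nor the imaginary part of
$\psi$ vanishes identically, so $\psi$ is in class II and
Th.~\ref{thm:exist} follows.

\section{Dynamics of Solutions with Symmetric Modulus}
\label{Dynam}

\subsection{Winding number and conservation of the class}

In class II the rotation acts as conjugation. The winding numbers of $\psi$
along a closed curve and along its image under $R$ are therefore opposite. In
particular, the winding number vanishes on every circle about the origin that
avoids the zeros. It also vanishes in classes III and IV, which have no zeros.
In class I the phase gains the same amount $2\pi(m/n+k)$, $k\in\mathbb{Z}$,
along each of the $n$ elementary arcs of such a circle. This gives a practical
test:

\begin{prop}
If a solution symmetric under $\mathcal{C}_n$ has winding number $l\ne0$ on
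some circle centred at the origin, then it has an angular pseudomomentum
$m\equiv l \pmod n$.
\end{prop}

Whenever the Cauchy problem for Eq.~(\ref{eq:evol}) has a unique solution, an
initial pseudomomentum is conserved, as stated in Refs.~\cite{FPRE,GM}. Indeed,
$\epsilon^{-m}\phi(R\mathbf{x},t)$ solves the same problem. For data with
$\phi\circ R=\phi^*$, the same reasoning gives
$\phi(R\mathbf{x},t)=\phi^*(\mathbf{x},-t)$. However, a symmetric modulus does
not imply that a pseudomomentum exists, even if it is symmetric at all times.
The solitons of Th.~\ref{thm:exist} are counterexamples.

\subsection{Rotating solitons}

Consider $\phi=e^{i\mu t}\psi(r,\theta-\omega t)$, with $\omega\ne0$, in a
medium that is isotropic or rotates with the field. This covers
azimuthons~\cite{DSK} and condensates in rotating traps. With
$\mathbf{A}=\frac\omega2(-y,x)$, the profile satisfies
\begin{equation}
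(\nabla-i\mathbf{A})^2\psi=(W-|\mathbf{A}|^2)\psi.
\label{eq:rot}
\end{equation}
Conjugation is no longer a symmetry and the arguments of Sec.~\ref{Class} do
not apply. We use the streamlines of the current instead.

Let $\psi_1,\psi_2\in H^1$ be solutions of Eq.~(\ref{eq:rot}) with the same
modulus $\rho$. The currents
\[
\mathbf{j}_k={\rm Im}(\psi_k^*\nabla\psi_k)-\rho^2\mathbf{A}
\]
lie in $W^{1,p}_{\rm loc}$, are divergence-free, and satisfy
$\int|\mathbf{j}_k|/(1+r)<\infty$. Where $\rho>0$ we have locally
$\mathbf{j}_k=\rho^2(\nabla S_k-\mathbf{A})$, and the analogue of
Eq.~(\ref{eq:mad}) gives $|\mathbf{j}_1|=|\mathbf{j}_2|$. So
$\mathbf{a}=\mathbf{j}_1+\mathbf{j}_2$ and
$\mathbf{b}=\mathbf{j}_1-\mathbf{j}_2$ are orthogonal. The field $\mathbf{a}$
is not identically zero. Otherwise $2\mathbf{A}=\nabla(S_1+S_2)$ on a disc,
whereas ${\rm curl}\,\mathbf{A}=\omega$.

Write $\mathbf{a}=\nabla^\perp\sigma$, with $\sigma\in W^{2,p}_{\rm loc}$
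nonconstant. For $p>2$, the critical values of such a function on the plane
form a null set~\cite{dP}. By the coarea formula, $\int ds/(1+r)$ is finite on
almost every level set. We choose a nonempty regular level set with this
property. The integral diverges on an unbounded curve, so each component is a
closed $C^1$ Jordan curve. A neighbourhood of one component is then filled by
closed regular level curves $\Gamma$.

On each $\Gamma$ we have $\mathbf{a}\ne0$, and hence $\rho>0$. Near any of its
points, $\mathbf{b}=\rho^2\nabla(S_1-S_2)$ is orthogonal to the level curves,
so $S_1-S_2$ is locally a $C^1$ function of $\sigma$. Therefore
$\mathbf{b}=\kappa\rho^2\nabla\sigma$ on $\Gamma$, where $\kappa$ is locally
constant along $\Gamma$ and thus constant. The flux of $\mathbf{b}$ through
$\Gamma$ vanishes, so
\[
\kappa\oint_\Gamma\rho^2|\nabla\sigma|\,ds=0.
\]
Hence $\kappa=0$, and $\mathbf{b}$ vanishes on an open set where $\rho>0$. So
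$\psi_2=c\psi_1$ on a disc, and by (b) everywhere. Applying this to
$\psi_2=\psi_1\circ R$, we obtain:

\begin{thm}
\label{thm:rot}
Let $\omega\ne0$. Two solitons of Eq.~(\ref{eq:rot}) with the same modulus
differ by a constant phase. In particular, every rotating soliton symmetric
under $\mathcal{C}_n$ has an angular pseudomomentum.
\end{thm}

\section{Failure of the Classification in Three Dimensions}
\label{Three}

In $\mathbb{R}^3$, consider
\[
\psi=(x_1+ix_2)\big[x_1^2+x_2^2-2+i(2x_3^2-1)\big]e^{-|\mathbf{x}|^2/2}.
\]
This is a sum of two oscillator eigenfunctions with the same eigenvalue, and
$\triangle\psi=(|\mathbf{x}|^2-9)\psi$. It is localized and has zeros. The
half-turn $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ conjugates the first factor
and fixes the others, so it preserves $|\psi|$. But the rotated function is
proportional neither to $\psi$ nor to $\psi^*$. As in Sec.~\ref{Solu}, this
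gives a soliton for any $F$ with a suitable potential. Thus the conclusions of
Ths.~\ref{thm:retrieval} and~\ref{thm:main} for solitons do not extend to
three dimensions.

\section{Conclusions}
\label{Conc}

We have shown that the stationary planar solutions with
$\mathcal{C}_n$-invariant modulus fall into four classes, all of which occur.
Angular pseudomomentum labels every symmetric soliton when $n$ is odd, when
the soliton has nonzero winding on a circle about the axis, or when it
rotates. For even $n$ there is exactly one further class of solitons. It is
present in every bounded symmetric potential for the nonlinearities of
Th.~\ref{thm:exist}. The classification rests on the fact that a planar
soliton is determined by its modulus up to a constant phase and conjugation.
We have not classified the general time-dependent solutions whose modulus
stays symmetric.

\end{document}
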